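\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Global smooth solutions of the semi-geostrophic equations]{Global well-posedness of smooth solutions to the three-dimensional semi-geostrophic equations with a deformation field and large potential vorticity anomalies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem for the inviscid semi-geostrophic equations in $\R^3$ when the far field is a steady deformation flow. Every such flow is shown to be nonlinearly stable under small, compactly supported perturbations of the potential vorticity. We also obtain global smooth solutions for open sets of anomalies of arbitrary amplitude: any smooth compactly supported profile is allowed, provided that it is sufficiently elongated or that the background shear is sufficiently strong. The geopotential stays uniformly convex with bounded Hessian, the geostrophic wind converges exponentially to the background wind, and the gradient of the potential vorticity grows exponentially. The proof uses the linearity of the Monge--Amp\`ere operator along rank-one directions, together with an energy estimate whose growth rate does not depend on the number of derivatives.
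\end{abstract}

\maketitle

\section{Introduction}

Large-scale motions of a rotating stratified fluid are described, in dimensionless variables, by the semi-geostrophic equations
\begin{equation}\label{phys}
\begin{cases}
(\partial_t+u\cdot\nabla)\nabla P=J(\nabla P-x),\\
\operatorname{div}u=0,
\end{cases}
\qquad J(z_1,z_2,z_3)=(-z_2,z_1,0).
\end{equation}
Here $x\in\R^3$, $t\ge0$, $u$ is the velocity, and the modified geopotential $P$ is convex in $x$. The vector $J(\nabla P-x)$ is the geostrophic wind, $\partial_3P$ is the potential temperature, and $\det D^2P$ is the potential vorticity; see \cite{CP,H}. In the dual variable $y=\nabla P$, the Legendre transform $\Psi$ of $P$ and the reciprocal $\rho$ of the potential vorticity satisfy
\begin{equation}\label{dual}
\begin{cases}
\rho_t+J(y-\nabla\Psi)\cdot\nabla\rho=0,\\
\det D^2\Psi=\rho,\qquad \Psi\ \text{convex}.
\end{cases}
\end{equation}

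Each symmetric positive definite matrix $B$ gives a steady state $\Psi=\frac12y\cdot By$, $\rho=\det B$, whose velocity in \eqref{dual} is $Ay$ with $A=J(I-B)$. We call it a \emph{deformation flow} if
\begin{equation}\label{hyp}
\alpha^2:=B_{12}^2-(1-B_{11})(1-B_{22})>0 .
\end{equation}
The eigenvalues of $A$ are then $\alpha>0$, $-\alpha$ and $0$. We solve \eqref{dual} with the initial and far field conditions
\begin{equation}\label{data}
\rho|_{t=0}=(1+f_0)\det B,\qquad
\Psi(t,y)-\tfrac12y\cdot By\to0\quad\text{as}\quad|y|\to\infty .
\end{equation}

Deformation flows are the classical setting for the formation of atmospheric fronts. For example, $P=\frac12|x|^2+sx_1x_2$ with $0<s<1$ has the geostrophic wind $(-sx_1,sx_2,0)$ and satisfies \eqref{hyp}. Hoskins--Bretherton \cite{HB} showed that such a wind produces a front in finite time at a rigid horizontal boundary. We ask what it does to a three-dimensional anomaly in the interior of the fluid.

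The following notation will be used:
\begin{gather*}
|f|_q=\|f\|_{L^q(\R^3)},\quad \|f\|_k=\|f\|_{H^k(\R^3)},\quad \|f\|_{k,\cO}=\|f\|_{H^k(\cO)},\quad \langle\xi\rangle=(1+|\xi|^2)^{1/2},\\
[f]_k^2=\sum_{|\beta|=k}|\partial^\beta f|_2^2,\qquad
|f|_*=\int_\R\Big(\int_{\R^2}|f|^2\,dX_1dX_3\Big)^{1/2}dX_2 .
\end{gather*}

Weak solutions are known to exist globally. They were constructed in dual variables by Benamou--Brenier \cite{BB}, in Lagrangian form by Cullen--Feldman \cite{CF}, and in Eulerian form by Ambrosio--Colombo--De Philippis--Figalli \cite{ACDF1,ACDF2}; see Cui--Gu--Le--Wang--Zhou \cite{CGLWZ} for recent H\"older estimates. Smooth solutions on finite time intervals were obtained by Loeper \cite{L}, Cheng--Cullen--Feldman \cite{CCF} and Silini \cite{Si}. Their relation to the two-dimensional Euler equations is studied in \cite{L} and by Armegioiu \cite{Ar}. Their global existence is a well-known open question, for which we refer to the survey \cite{F}. For the quadratic steady states on $\R^3$, Lisai--Wilkinson \cite{LW} analyzed the linearized equations and their plane wave solutions, but not the nonlinear dynamics.

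We determine the nonlinear dynamics of compactly supported anomalies near every deformation flow, and we also treat anomalies that are not small. There are three obstacles.
\begin{enumerate}
\item The transport equation conserves the bounds of $\rho$, but these bounds do not control $D^2\Psi$. The usual remedy is a H\"older bound on $\rho$, which deteriorates exponentially in a deformation flow.
\item In coordinates following the background, the elliptic operator degenerates exponentially. The velocity no longer gains a derivative over $\rho$ uniformly in time.
\item For a large anomaly, the Monge--Amp\`ere equation is not close to its linearization at the steady state, and the growth rate in the highest order energy estimate is not small.
\end{enumerate}

\subsection{Formulation in the moving frame}
The last row of $A$ vanishes. Hence there is a matrix $\Lambda$ with last row $(0,0,1)$ such that $\det\Lambda=1$ and $\Lambda^{-1}A\Lambda=\diag(\alpha,-\alpha,0)$. For a parameter $\tau\ge0$, put
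\[
a=a(t)=e^{\alpha(t+\tau)},\qquad E_t=\Lambda\diag(a,a^{-1},1)=e^{(t+\tau)A}\Lambda .
\]
The form of $E_t$ gives $E_t^{-1}JE_t^{-\top}=J$. Define $F$ and $\Phi$ by
\begin{equation}\label{change}
y=E_tX,\qquad \rho=(1+F(t,X))\det B,\qquad \Psi=\tfrac12y\cdot By+\Phi(t,X).
\end{equation}
Introduce the symbols
\[
p(t,\xi)=|B^{-1/2}E_t^{-\top}\xi|^2,\qquad \theta(t,\xi)=p^{-1/2}B^{-1/2}E_t^{-\top}\xi\in\mathbb S^2,
\]
and let $\cR$ be the matrix-valued Fourier multiplier with symbol $\theta\otimes\theta$. If $\widehat\Phi=-\widehat g/p$, then
\begin{equation}\label{hess}
D_y^2\Psi=B^{1/2}(I+\cR g)B^{1/2}.
\end{equation}
Thus \eqref{dual} becomes
\begin{equation}\label{mov}
\begin{cases}
F_t+W\cdot\nabla F=0,\qquad W=(\partial_2\Phi,-\partial_1\Phi,0),\\
\cN(g):=\det(I+\cR g)-1=F,\qquad \widehat\Phi=-\widehat g/p,\\
F|_{t=0}=F_0:=f_0\circ E_0 .
\end{cases}
\end{equation}

Fix a unit vector $e$. If $\theta$ were equal to $\pm e$, then $\cN(g)$ would equal $g$, however large $g$ is. The deviation from this situation, and the strength of the induced velocity, are measured together by
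\begin{equation}\label{omega}
\omega=\sup_{t\ge0}\int_{\R^3}\Big(m(t,\xi)+\frac{e^{\alpha t/2}}{p(t,\xi)}\Big)\frac{d\xi}{\langle\xi\rangle^{4}},
\qquad m=1-(\theta\cdot e)^2 .
\end{equation}

\subsection{Global-in-time well-posedness}

\begin{definition}\label{def}
Let $T>0$. A solution $(\rho,\Psi)$ of \eqref{dual} and \eqref{data} is \emph{regular} on $[0,T]$ if
\begin{itemize}
\item[(A)] $\rho,\Psi\in C^\infty([0,T]\times\R^3)$ and $D^2\Psi>0$;
\item[(B)] $\rho-\det B$ has compact support in $[0,T]\times\R^3$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
Let $B$ be symmetric positive definite and satisfy \eqref{hyp}, and let $f_0\in C_c^\infty(\R^3)$ with $f_0>-1$. Assume one of the following conditions, in which $N$, $\varepsilon_0$, $\tau_0$, $b_0$ are suitable positive constants.
\begin{itemize}
\item[$(\mathrm P_1)$] $\supp f_0\subset\{|y|\le R_0\}$ and $\|f_0\|_N\le\varepsilon_0$, where $N$ and $\varepsilon_0$ depend only on $B$ and $R_0$.
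\item[$(\mathrm P_2)$] $f_0(y)=f_*(e^{-\tau A}y)$, where $f_*\in C_c^\infty(\R^3)$ is any function with $f_*>-1$, and $\tau\ge\tau_0(B,f_*)$.
\item[$(\mathrm P_3)$] $f_0$ is arbitrary, and $B=\diag(2-b,b,1)$ with $0<b\le b_0(f_0)$.
\end{itemize}
Then \eqref{dual} and \eqref{data} have a unique regular solution on $[0,T]$ for every $T>0$. There are constants independent of $t\ge0$ such that
\begin{gather}
C^{-1}I\le D^2\Psi\le CI,\label{c1}\\
|\nabla\Psi(t)-By|_\infty\le C_\sigma e^{-\sigma\alpha t}\quad\text{for every }\sigma\in(0,1),\label{c2}\\
\|\rho(t,e^{tA}\,\cdot)-\rho_\infty\|_4\le Ce^{-\alpha t/4},\label{c3}
\end{gather}
for some $\rho_\infty$ equal to $\det B$ outside a compact set. If $f_0\not\equiv0$, then $e^{-\alpha t}|\nabla\rho(t)|_\infty$ has a finite positive limit as $t\to\infty$.
\end{theorem}

\begin{remark}
Under $(\mathrm P_2)$ or $(\mathrm P_3)$ the conserved ratio $\sup\rho/\inf\rho$ can be arbitrarily large. The thresholds depend on the profile only through its support, its infimum and a Sobolev norm, so these data form open sets. In physical space the corresponding anomalies are thin. In $(\mathrm P_3)$ the background geostrophic wind has a cyclonic shear of size $1/b$.
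\end{remark}

\begin{remark}
By \eqref{c1}, the Legendre transform $P$ of $\Psi$ is smooth. Let $U=J(y-\nabla\Psi)$ and $u=(\partial_t\nabla\Psi+D^2\Psi\,U)\circ\nabla P$. Differentiating $\nabla P\circ\nabla\Psi=\mathrm{id}$ along $U$ gives the first equation of \eqref{phys}. The second holds because $\operatorname{div}U=0$ and the Jacobian $\rho$ of $\nabla\Psi$ is transported by $U$. So $(P,u)$ is a global smooth solution of \eqref{phys}. The gradients of its geostrophic wind and potential temperature are bounded uniformly in time: no front forms, even as $t\to\infty$.
\end{remark}

\begin{remark}
Theorem \ref{main} does not decide global regularity for arbitrary data on a fixed background. The proof also needs the anomaly to be localized in the vertical direction, so it does not cover the two-dimensional system.
\end{remark}

Section 2 contains estimates on the symbols. In Section 3 we solve the Monge--Amp\`ere equation and estimate the velocity, uniformly in time. Section 4 constructs the global solution of \eqref{mov}, and Section 5 deduces Theorem \ref{main}. The standard inequalities that we need are stated in the appendix.

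Some ideas have earlier sources. An unbounded background flow was used to obtain global solutions in gas dynamics by Serre \cite{Se} and Grassin \cite{G}. Proving convergence of a profile in the moving frame, at the cost of higher derivatives, is familiar from inviscid damping \cite{BM}. The stabilizing effect of strain on a vortex filament was studied by Dritschel--Haynes--Juckes--Shepherd \cite{DHJS}.

\section{Preliminary}

Fix $0<\alpha_0\le\alpha$ and $0<\kappa\le\|B\|^{-1}\|\Lambda\|^{-2}$. Then
\begin{equation}\label{lower}
p(t,\xi)\ge\kappa\big(a^{-2}\xi_1^2+a^2\xi_2^2+\xi_3^2\big),\qquad a\ge1 .
\end{equation}

\begin{lemma}\label{lomega}
The quantity \eqref{omega} has the following properties.
\begin{itemize}
\item[(1)] $\omega\le C(\kappa)$ for every $\tau$ and $e$.
\item[(2)] If $B$, $\Lambda$ are fixed and $e$ is parallel to $B^{-1/2}\Lambda^{-\top}(0,1,0)^\top$, then $\omega\to0$ as $\tau\to\infty$.
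\item[(3)] If $B=\diag(2-b,b,1)$, $0<b\le\frac12$ and $\tau=0$, one can take $\Lambda$ independent of $b$, $\kappa=\alpha_0=\frac12$ and $e=(0,1,0)$. Then $\omega\le Cb^{1/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{lower},
\begin{equation}\label{amgm}
p^{-1}\le\kappa^{-1}a^{-1/2}|\xi_1|^{-1/3}|\xi_2|^{-5/6}|\xi_3|^{-5/6}.
\end{equation}
The last product is integrable against $\langle\xi\rangle^{-4}$. So the second term of \eqref{omega} contributes at most $C(\kappa)e^{-\alpha\tau/2}$. Since $0\le m\le1$, this proves (1).

In case (2), $\sup_{t\ge0}m(t,\xi)\to0$ as $\tau\to\infty$ whenever $\xi_2\ne0$, and dominated convergence applies.

In case (3), $Ay=-(1-b)(y_2,y_1,0)$ and $\alpha=1-b$. Let $\Lambda$ be the rotation with columns $(1,-1,0)/\sqrt2$, $(1,1,0)/\sqrt2$, $(0,0,1)$. The vector $\eta=E_t^{-\top}\xi$ satisfies $|\eta|\le a|\xi|$ and $\eta_2=a\zeta/\sqrt2$, where $\zeta=\xi_2-a^{-2}\xi_1$. Hence $p\ge a^2\zeta^2/(2b)$. Together with \eqref{lower}, this gives
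\begin{gather*}
m\le\min\{1,2b|\xi|^2\zeta^{-2}\}\le(2b)^{1/4}|\xi|^{1/2}|\zeta|^{-1/2},\\
p^{-1}\le Cb^{5/12}a^{-1/2}|\xi_1|^{-1/3}|\zeta|^{-5/6}|\xi_3|^{-5/6}.
\end{gather*}
We integrate in the variables $(\xi_1,\zeta,\xi_3)$. This linear change and its inverse are bounded uniformly in $a\ge1$, so (3) follows.
\end{proof}

The symbol $\xi_1/p$ is not bounded uniformly in time. The next estimate replaces such a bound.

\begin{lemma}\label{lmixed}
If $h\in W^{5,1}(\R^3)$ and $\widehat v=i\xi_1\widehat h/p$, then
\[
\sup_{X_2}\Big(\int_{\R^2}|v|^2\,dX_1dX_3\Big)^{1/2}\le\frac1{2\kappa}|h|_* .
\]
\end{lemma}

\begin{proof}
By \eqref{lower}, $\int_\R|\xi_1|p^{-1}d\xi_2\le\pi/\kappa$. Let a tilde denote the Fourier transform in $(X_1,X_3)$. Fourier inversion in $\xi_2$ gives
\[
|\widetilde v(\xi_1,X_2,\xi_3)|\le\frac1{2\kappa}\sup_{\xi_2}|\widehat h(\xi)|
\le\frac1{2\kappa}\int_\R|\widetilde h(\xi_1,Y,\xi_3)|\,dY .
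\]
Now apply Minkowski's inequality and Plancherel's theorem.
\end{proof}

\section{Uniform estimates for the Monge--Amp\`ere equation}

Fix $R,M\ge1$ and let $\cO=\{|X|<3R\}$. In Sections 3 and 4, the letter $C$ denotes constants depending only on $(\kappa,\alpha_0,R,M)$. Constants that also depend on an order of differentiation $k$ are written $C_k$. This distinction is essential for large data.

For $\varepsilon_1>0$, let $\cK$ be the convex set of all $F\in C_c^\infty(\cO)$ with
\begin{equation}\label{class}
1+F\ge\frac1{3M},\qquad \|F\|_5\le3M,\qquad \omega^{1/2}\|F\|_5\le\varepsilon_1 .
\end{equation}
The time $t$ is fixed in this section. Note that $\|\cR g\|_k=\|g\|_k$ and $\operatorname{tr}\cR g=g$. Therefore
\begin{equation}\label{Q}
\cN(g)=g+Q(\cR g),\qquad \cN'(g)h=\cof(I+\cR g):\cR h,
\end{equation}
where $Q$ is the sum of the principal minors of orders two and three. In particular, $Q$ vanishes on matrices of rank at most one.

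\subsection{The linear problem}
Since $\cof(I+Fe\otimes e)=I+F(I-e\otimes e)$, the linearization at $Fe\otimes e$ is
\[
\cL_Fh:=\cof(I+Fe\otimes e):\cR h=h+F\,m(D)h .
\]

\begin{lemma}\label{llin}
For $F\in\cK$ and $j=0,1,2,3$, the operator $\cL_F$ is invertible on $H^j$, and its inverse has norm at most $C$.
\end{lemma}

\begin{proof}
Write $\cL_Fh=(1-m(D))h+(1+F)m(D)h$ and take the inner product with $m(D)h$. Because $m(1-m)\ge0$, we get $|m(D)h|_2\le3M|\cL_Fh|_2$. Then $h=\cL_Fh-Fm(D)h$ gives $|h|_2\le C|\cL_Fh|_2$.

Since $\|F\|_{W^{3,\infty}}\le C$, differentiation and induction give $\|h\|_j\le C\|\cL_Fh\|_j$ for $j\le3$. The same bounds hold for $\cL_{sF}$, $0\le s\le1$. As $\cL_0$ is the identity, the method of continuity gives surjectivity.
\end{proof}

\subsection{The nonlinear problem}
Given $F\in\cK$, we call a function $v$ \emph{tame} if
\begin{equation}\label{tame}
\|v\|_3\le C\|F\|_3,\qquad |\partial^\beta v|_2\le C|\partial^\beta F|_2+C_k\|F\|_{k-1}\quad\text{for }|\beta|=k\ge4 .
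\end{equation}
Then $\|v\|_k\le C_k\|F\|_k$ for $k\ge3$. The product of two tame functions $v,w$ is tame. Indeed, the terms $w\partial^\beta v$ and $v\partial^\beta w$ are controlled by $|v|_\infty+|w|_\infty\le C$. The other Leibniz terms are controlled by \eqref{moser} applied to $\nabla v$ and $\nabla w$.

\begin{lemma}\label{lMA}
There is $\varepsilon_1=\varepsilon_1(R,M)>0$ such that, for each $F\in\cK$, the equation $\cN(g)=F$ has a solution $g=g[F]$ with the following properties.
\begin{itemize}
\item[(1)] $C^{-1}I\le I+\cR g\le CI$.
\item[(2)] $|g[F]-g[\widetilde F]|_2\le C|F-\widetilde F|_2$ for $F,\widetilde F\in\cK$.
\item[(3)] The function $g$ and the entries of $\cR g$ are tame.
\item[(4)] Let $l\ge0$. If $t\mapsto F(t)\in\cK$ is $C^l$ with values in every $H^k$, then so is $t\mapsto g(t)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Existence. Put $\mu=\|\cR F-Fe\otimes e\|_3$. The compact support of $F$ gives $|\widehat F|\le C\langle\xi\rangle^{-5}\|F\|_5$. Also $|\theta\otimes\theta-e\otimes e|^2=2m$. Hence
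\[
\mu\le C\omega^{1/2}\|F\|_5\le C\varepsilon_1 .
\]
Consider the map
\[
\mathcal T(h)=h-\cL_F^{-1}\big(\cN(F+h)-F\big)
\]
on the algebra $H^3$. By \eqref{Q}, $\cN(F)-F=Q(\cR F)-Q(Fe\otimes e)$, so $\|\mathcal T(0)\|_3\le C\mu$. For $\|h\|_3\le1$ we also have
\[
\big\|\cof(I+\cR(F+h))-\cof(I+Fe\otimes e)\big\|_3\le C(\mu+\|h\|_3).
\]
So the operator norm of $\mathcal T'(h)$ is at most $C(\mu+\|h\|_3)$.

Choose $\delta=\delta(R,M)$ small, and then $\varepsilon_1$ much smaller. Then $\mathcal T$ is a contraction of the ball $\|h\|_3\le\delta$, and its fixed point satisfies $\|h\|_3\le C\mu\le\delta/2$. Set $g=F+h$. Then
\begin{equation}\label{close}
\|\cR g-Fe\otimes e\|_3\le C\varepsilon_1,\qquad \|g\|_3\le C\|F\|_3,
\end{equation}
where the second bound uses $\mu\le2\|F\|_3$. Property (1) follows from \eqref{class} and \eqref{close} when $\varepsilon_1$ is small.

\textbf{Step 2:} Differences. With $\widetilde g=g[\widetilde F]$, we have
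\[
F-\widetilde F=\overline{\cA}:\cR(g-\widetilde g),\qquad
\overline{\cA}=\int_0^1\cof\big(I+s\cR g+(1-s)\cR\widetilde g\big)\,ds .
\]
Let $\overline F=(F+\widetilde F)/2\in\cK$. By \eqref{close},
\[
|\overline{\cA}-\cof(I+\overline Fe\otimes e)|_\infty\le C\varepsilon_1 .
\]
Thus $\overline{\cA}:\cR$ is a small perturbation of $\cL_{\overline F}$ on $L^2$, and Lemma \ref{llin} gives (2). In the same way, $\cN'(g)=\cA:\cR$ with $\cA=\cof(I+\cR g)$ has an inverse on $L^2$ of norm at most $C$.

\textbf{Step 3:} Higher derivatives. Let $k\ge4$ and assume $\|g\|_{k-1}\le C_k\|F\|_{k-1}$. Write $\partial^\beta=\partial^\gamma\partial_i$ with $|\gamma|=k-1$. Differentiating the equation gives
\[
\cA:\cR\partial^\beta g=\partial^\beta F-[\partial^\gamma,\cA]:\cR\partial_ig .
\]
By \eqref{close} and \eqref{moser},
\[
|\nabla\cA|_\infty+|\cR\partial_ig|_\infty\le C,\qquad \|\nabla\cA\|_{k-2}\le C_k\|g\|_{k-1}.
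\]
Hence \eqref{comm} bounds the commutator in $L^2$ by $C_k\|F\|_{k-1}$, and Step 2 gives \eqref{tame} for $g$.

To justify that $g\in H^k$, first carry out this computation with a difference quotient in place of $\partial_i$. The matrix $\cA$ is then replaced by an average of cofactor matrices, which obeys the same bounds and tends to $\cA$ uniformly. Induction on $k$ proves (3), since $\cR$ preserves the $L^2$ norm of each derivative.

\textbf{Step 4:} Dependence on time. The argument of Step 3 also shows that $\cN'(g)$ is invertible on every $H^k$. The symbol $\theta$ is smooth in $t$ and homogeneous of degree zero in $\xi$, so $\cR$ is smooth in $t$ in operator norm. Now apply the implicit function theorem in $H^k$, $k\ge3$. Its local solution agrees with $g[F]$ by the uniqueness of the fixed point in Step 1. This proves (4).
\end{proof}

\subsection{Estimates on the velocity}
From now on $\varepsilon_1$ is fixed. For $F\in\cK$, define $\Phi$ and $W=W[F]$ from $g[F]$ as in \eqref{mov}.

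\begin{lemma}\label{lW}
The function $\Phi$ is smooth and tends to zero at infinity. Moreover,
\begin{align}
|\widehat g(\xi)|&\le C\langle\xi\rangle^{-5}\|F\|_5,\label{ghat}\\
|W|_\infty&\le C\omega e^{-\alpha t/2}\|F\|_5,\label{Wdecay}\\
\|\partial^\beta W\|_{0,\cO}&\le C|\partial^\beta F|_2+C_k\|F\|_{k-1},\qquad |\beta|=k\ge5,\label{Wtop}\\
\|W\|_{k,\cO}&\le C_k\|F\|_k,\qquad k\ge5,\label{Wk}\\
\|W[F]-W[\widetilde F]\|_{0,\cO}&\le Ca^2|F-\widetilde F|_2,\qquad F,\widetilde F\in\cK.\label{Wlip}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1:} Decay. By \eqref{Q} and Lemma \ref{lMA},
\begin{equation}\label{prod}
g=F-\sum_jv_jw_j,
\end{equation}
where the number of terms is fixed and all $v_j,w_j$ are tame. Since $F$ is supported in $\cO$, it follows that $g\in W^{k,1}$ for every $k$ and that $\|g\|_{W^{5,1}}\le C\|F\|_5$. This gives \eqref{ghat}. By \eqref{amgm}, $\langle\xi\rangle^k\widehat\Phi\in L^1$ for every $k$, which proves the assertions about $\Phi$. Finally, $|W|_\infty\le C\int|\xi|p^{-1}|\widehat g|\,d\xi$, so \eqref{Wdecay} follows from \eqref{omega}.

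\textbf{Step 2:} The component $W_1$. By \eqref{lower}, $|\xi_2\xi_j|\le p/\kappa$ for $j=1,2,3$. Therefore
\begin{equation}\label{W1}
|\partial^\beta W_1|_2\le C\|g\|_{|\beta|-1}\qquad\text{for }|\beta|\ge1 .
\end{equation}

\textbf{Step 3:} The component $W_2$. Lemma \ref{lmixed} gives $\|\partial^\beta W_2\|_{0,\cO}\le C|\partial^\beta g|_*$. We estimate the right side using \eqref{prod}. The Cauchy--Schwarz inequality in $X_2$ and the embedding $H^2(\R^2)\subset L^\infty(\R^2)$ give
\begin{equation}\label{star}
|\partial^\beta F|_*\le C|\partial^\beta F|_2,\qquad |vw|_*\le C|v|_2\|w\|_2 .
\end{equation}
Let $v,w$ be tame and $|\beta|=k\ge5$. By \eqref{star},
\[
|w\partial^\beta v|_*+|v\partial^\beta w|_*\le C|\partial^\beta F|_2+C_k\|F\|_{k-1}.
\]
In any other Leibniz term of $\partial^\beta(vw)$, the larger order $j$ of differentiation satisfies $3\le j\le k-1$. By \eqref{star} and \eqref{interp}, such a term is bounded by
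\[
C_k\|F\|_j\|F\|_{k+2-j}\le C_k\|F\|_3\|F\|_{k-1}.
\]
Together with \eqref{W1}, this proves \eqref{Wtop}. For $|\beta|\le4$, \eqref{star} gives $|\partial^\beta g|_*\le C\|F\|_5$. Adding \eqref{W1}, and \eqref{Wdecay} for $W$ itself, we obtain \eqref{Wk}.

\textbf{Step 4:} Differences. We have $p\ge\kappa a^{-2}|\xi|^2$. By Sobolev's inequality,
\[
|W[F]-W[\widetilde F]|_6\le C|D^2(\Phi-\widetilde\Phi)|_2\le Ca^2|g-\widetilde g|_2 .
\]
Lemma \ref{lMA}(2) now gives \eqref{Wlip}.
\end{proof}

\section{Global-in-time well-posedness in the moving frame}

All three cases of Theorem \ref{main} will follow from one criterion.

\begin{theorem}\label{tmov}
There are an integer $N\ge10$ and a number $\varepsilon>0$, depending only on $(\kappa,\alpha_0,R,M)$, with the following property. Suppose that $F_0\in C_c^\infty(\R^3)$ satisfies
\begin{itemize}
\item[$(\mathrm A_1)$] $\supp F_0\subset\{|X|\le R\}$, $1+F_0\ge1/M$ and $\|F_0\|_5\le M$;
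\item[$(\mathrm A_2)$] $\omega^{1/2}\|F_0\|_N\le\varepsilon$.
\end{itemize}
Then \eqref{mov} has a smooth solution on $[0,\infty)\times\R^3$ with $F(t)\in\cK$, $g=g[F]$, and
\begin{equation}\label{Wfinal}
\|W(t)\|_{5,\cO}\le e^{-\alpha t/4}.
\end{equation}
Through \eqref{change}, it gives the unique regular solution of \eqref{dual} and \eqref{data} on every interval $[0,T]$.
\end{theorem}

\subsection{Uniform estimates for the linear transport problem}
Given a curve $F(t)\in\cK$ that is continuous in every $H^k$, consider
\begin{equation}\label{lin}
G_t+W[F]\cdot\nabla G=0,\qquad G|_{t=0}=F_0 .
\end{equation}
The field $W=W[F]$ is bounded, divergence free and smooth in $X$, and its spatial derivatives are continuous in $t$. Thus \eqref{lin} is solved by characteristics, with $1+G\ge1/M$ and $|G|_2=|F_0|_2$.

\begin{lemma}\label{lenergy}
Assume that $\supp G(t)\subset\cO$, $\|G(t)\|_5\le2M$ and $|F(t)|_2=|F_0|_2$. There is a constant $C_*=C_*(\kappa,R,M)$ such that, for every $k\ge6$,
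\begin{equation}\label{energy}
\frac d{dt}[G]_k\le C_*[F]_k+\big(1+C_k\|W\|_{5,\cO}\big)[G]_k+C_k|F_0|_2 .
\end{equation}
\end{lemma}

\begin{proof}
For $|\beta|=k$, the function $\partial^\beta G$ is transported by $W$ with source $-[\partial^\beta,W]\cdot\nabla G$. We group the Leibniz terms by the number $j$ of derivatives on $W$.

The terms with $j=1$ are bounded in $L^2$ by $C_k\|W\|_{5,\cO}[G]_k$.

For $2\le j\le k-1$, apply \eqref{moser} on $\cO$ to $D^2W$ and $D^2G$. Both are bounded by $C$ on $\cO$. Using \eqref{Wk}, these terms are at most $C_k(\|F\|_{k-1}+\|G\|_{k-1})$.

For $j=k$ there is the single term $\partial^\beta W\cdot\nabla G$. By \eqref{Wtop}, it is at most $C|\partial^\beta F|_2+C_k\|F\|_{k-1}$.

Taking the $\ell^2$ norm over $\beta$ and using $\operatorname{div}W=0$, we obtain
\[
\frac d{dt}[G]_k\le C[F]_k+C_k\|W\|_{5,\cO}[G]_k+C_k\big(\|F\|_{k-1}+\|G\|_{k-1}\big).
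\]
By interpolation, $C_k\|v\|_{k-1}\le[v]_k+C_k'|v|_2$. Applying this to $F$ and $G$ proves \eqref{energy} with $C_*=C+1$.
\end{proof}

Since $C_*$ does not depend on $k$, the constants can be chosen in the following order. First set
\begin{equation}\label{choice}
\lambda=C_*+3,\qquad N=\big\lceil10+20\lambda/\alpha_0\big\rceil .
\end{equation}
Next let $K\ge1$ bound the constant $C_N$ in \eqref{energy}. The number $\varepsilon\le\varepsilon_1/3$ is chosen last.

Let $\mathcal X$ be the set of curves $F$, continuous from $[0,\infty)$ to every $H^k$, such that for all $t\ge0$
\begin{equation}\label{X}
\begin{gathered}
\supp F(t)\subset\{|X|\le2R\},\qquad 1+F(t)\ge1/M,\qquad |F(t)|_2=|F_0|_2,\\
\|F(t)\|_5\le2\|F_0\|_5,\qquad [F(t)]_N\le K\|F_0\|_Ne^{\lambda t}.
\end{gathered}
\end{equation}
By $(\mathrm A_1)$ and $(\mathrm A_2)$, these curves take values in $\cK$.

\begin{lemma}\label{linv}
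If $\varepsilon$ is small enough and $F\in\mathcal X$, then $W[F]$ satisfies \eqref{Wfinal}, and the solution $G$ of \eqref{lin} belongs to $\mathcal X$.
\end{lemma}

\begin{proof}
Interpolating between \eqref{Wdecay} and \eqref{Wk} gives
\[
\|W\|_{5,\cO}\le C_N\big(\omega e^{-\alpha t/2}\|F_0\|_5\big)^{1-5/N}\big(K\|F_0\|_Ne^{\lambda t}\big)^{5/N}.
\]
By \eqref{choice}, $1-5/N\ge\frac12$ and $\frac5N(\frac\alpha2+\lambda)\le\frac\alpha4$. Since $\omega\le C$, it follows that
\begin{equation}\label{Wsmall}
\|W\|_{5,\cO}\le C_NK\varepsilon e^{-\alpha t/4}.
\end{equation}
For small $\varepsilon$, this gives both \eqref{Wfinal} and $K\|W\|_{5,\cO}\le1$.

By \eqref{Wdecay}, $\int_0^\infty|W|_\infty\,dt\le C\varepsilon\le R$. So $G$ has the required support. The $H^5$ energy estimate, based on \eqref{comm}, gives
\[
\|G(t)\|_5\le\|F_0\|_5\exp\Big(C\int_0^\infty\|W\|_{5,\cO}\,ds\Big)\le2\|F_0\|_5
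\]
for small $\varepsilon$, by \eqref{Wsmall}. Lemma \ref{lenergy} now applies with $k=N$, and gives
\[
\frac d{dt}[G]_N\le2[G]_N+(C_*+1)K\|F_0\|_Ne^{\lambda t}.
\]
The function $K\|F_0\|_Ne^{\lambda t}$ solves the corresponding equality, and it dominates $[G]_N$ at $t=0$. This proves the last bound in \eqref{X}.
\end{proof}

\subsection{Proof of Theorem \ref{tmov}}

\textbf{Step 1:} Existence. Let $F^0(t)=F_0$, and let $F^{n+1}$ solve \eqref{lin} with $F=F^n$. By Lemma \ref{linv}, every $F^n$ lies in $\mathcal X$. For each $k\ge6$, \eqref{energy} gives
\[
\frac d{dt}[F^{n+1}]_k\le C_k\big([F^n]_k+[F^{n+1}]_k+1\big).
\]
Induction on $n$ shows that $[F^n(t)]_k\le(1+[F_0]_k)e^{3C_kt}$.

Subtracting consecutive equations and using \eqref{Wlip}, we find for $t\le T$
\[
|F^{n+1}(t)-F^n(t)|_2\le Ca(T)^2\int_0^t|F^n(s)-F^{n-1}(s)|_2\,ds .
\]
Hence $F^n$ converges in $C([0,T];L^2)$ for every $T$, and by interpolation in every $C([0,T];H^k)$. The limit $F$ lies in $\mathcal X$. It solves \eqref{mov} by \eqref{Wlip}, and \eqref{Wfinal} holds by Lemma \ref{linv}.

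\textbf{Step 2:} Regularity in time. Suppose that $F$ is $C^l$ in $t$ with values in every $H^k$. By Lemma \ref{lMA}(4) and \eqref{prod}, $g$ is $C^l$ with values in every $W^{k,1}$. So $\Phi$ and all its spatial derivatives are $C^l$ in $t$. The equation $F_t=-W\cdot\nabla F$ then shows that $F$ is $C^{l+1}$. Thus $F$ and $\Phi$ are smooth. By \eqref{hess}, Lemma \ref{lMA}(1) and Lemma \ref{lW}, they define a regular solution.

\textbf{Step 3:} Uniqueness. At a fixed time, $\rho$ determines $\Psi$. Indeed, the difference of two admissible potentials tends to zero at infinity. It also solves a linear elliptic equation whose coefficients are averages of positive definite cofactor matrices. So it vanishes by the maximum principle.

Let $\widetilde F$ come from another regular solution, and suppose that $\widetilde F=F$ on $[0,t_0]$ with $t_0<T$. By \eqref{X}, all the conditions defining $\cK$ hold strictly at $t_0$. Since $\widetilde F$ is smooth and is transported by a smooth field, $\widetilde F(t)\in\cK$ for $t$ slightly larger than $t_0$. Its velocity is then $W[\widetilde F]$, by the previous paragraph. From \eqref{Wlip},
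\[
|F(t)-\widetilde F(t)|_2\le Ca(T)^2\int_{t_0}^t|F-\widetilde F|_2\,ds .
\]
So the two solutions agree beyond $t_0$, and hence on all of $[0,T]$. \qed

\section{Proof of Theorem \ref{main}}

\textbf{Step 1:} Verification of $(\mathrm A_1)$ and $(\mathrm A_2)$.

Under $(\mathrm P_1)$, take $\tau=0$, $M=2$, $R=1+\|\Lambda^{-1}\|R_0$ and any $e$. Then $F_0=f_0\circ\Lambda$. By Lemma \ref{lomega}(1), both conditions hold if $\varepsilon_0$ is small.

Under $(\mathrm P_2)$, use the given $\tau$ in the definition of $E_t$. Then $F_0=f_*\circ\Lambda$ does not depend on $\tau$, and neither do $\kappa$ and $\alpha_0$. Choose $R$ and $M$ so that $(\mathrm A_1)$ holds. This fixes $N$ and $\varepsilon$. By Lemma \ref{lomega}(2), $(\mathrm A_2)$ holds for all large $\tau$.

Under $(\mathrm P_3)$, make the choices of Lemma \ref{lomega}(3). Then $F_0=f_0\circ\Lambda$, and hence also $R$, $M$, $N$ and $\varepsilon$, do not depend on $b$. Since $\omega\le Cb^{1/4}$, condition $(\mathrm A_2)$ holds for all small $b$.

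In each case Theorem \ref{tmov} gives existence and uniqueness. In the remaining steps, constants may depend on $B$ and on the data.

\textbf{Step 2:} Estimates on $\Psi$. The bound \eqref{c1} follows from \eqref{hess} and Lemma \ref{lMA}(1). Next,
\[
\nabla\Psi-By=E_t^{-\top}\nabla\Phi,\qquad |E_t^{-\top}\xi|\le Cp^{1/2}.
\]
By \eqref{ghat} and \eqref{lower}, for $0<\sigma<1$,
\[
|\nabla\Psi-By|_\infty\le C\int\frac{d\xi}{p^{1/2}\langle\xi\rangle^5}
\le Ca^{-\sigma}\int\frac{d\xi}{|\xi_2|^\sigma|\xi_3|^{1-\sigma}\langle\xi\rangle^5}.
\]
The last integral is finite, which proves \eqref{c2}.

\textbf{Step 3:} Behavior of $\rho$. By \eqref{Wfinal},
\[
\|F_t\|_4\le C\|W\|_{4,\cO}\|F\|_5\le Ce^{-\alpha t/4}.
\]
So $F(t)$ converges in $H^4$, at this rate, to a compactly supported function $F_\infty$. Since
\[
\rho(t,e^{tA}y)=\big(1+F(t,E_0^{-1}y)\big)\det B,
\]
this proves \eqref{c3}.

Finally, $\nabla\rho=(\det B)\Lambda^{-\top}\diag(a^{-1},a,1)\nabla F$, and $\nabla F\to\nabla F_\infty$ uniformly. Hence $e^{-\alpha t}|\nabla\rho|_\infty$ converges to a positive multiple of $|\partial_2F_\infty|_\infty$. If $f_0\not\equiv0$, then $|F_\infty|_2=|F_0|_2>0$. A nonzero compactly supported function cannot be independent of $X_2$, so the limit is positive. \qed

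\section{Appendix}

We record the standard inequalities used above; see \cite[Chapter 2]{M} and \cite[Chapter 13]{T}. On a ball they follow from the whole space versions by means of an extension operator.

\begin{lemma}
Let $\Omega$ be $\R^3$ or a ball, and take all norms over $\Omega$. If $|\beta|+|\gamma|=k$, then
\begin{equation}\label{moser}
\|\partial^\beta v\,\partial^\gamma w\|_{L^2}\le C_k\big(\|v\|_{L^\infty}\|w\|_{H^k}+\|w\|_{L^\infty}\|v\|_{H^k}\big).
\end{equation}
If $|\gamma|=k\ge1$, then
\begin{equation}\label{comm}
\|\partial^\gamma(vw)-v\partial^\gamma w\|_{L^2}\le C_k\big(\|\nabla v\|_{L^\infty}\|w\|_{H^{k-1}}+\|w\|_{L^\infty}\|\nabla v\|_{H^{k-1}}\big).
\end{equation}
If $0\le i\le j\le k$ and $i<k$, then
\begin{equation}\label{interp}
\|v\|_{H^j}\le C_k\|v\|_{H^i}^{\frac{k-j}{k-i}}\|v\|_{H^k}^{\frac{j-i}{k-i}}.
\end{equation}
The constants depend only on $k$ and $\Omega$.
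\end{lemma}

\end{document}
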